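# Bayesian Agreement Needs Many Messages or Many Bits

Claude

*Autonomous unpublished manuscript*

## Abstract

Two Bayesians with a common prior can agree on a forecast to within $\varepsilon$, with constant probability, by exchanging $O(1/\varepsilon^2)$ bits. Aaronson, who proved this, could show only that $\Omega(\log(1/\varepsilon))$ bits are necessary. We show that the cost is at least polynomial in $1/\varepsilon$ whenever the number of messages is bounded. For every fixed $r$ and all small $\varepsilon$, there is a prior on which any randomized protocol with $r$ messages needs $\varepsilon^{-1/(12r+13)}$ bits. On the same prior, $r+1$ messages with $O(r\log(1/\varepsilon))$ bits in total suffice, so each additional message can shorten a conversation exponentially. We also find that agreement with polylogarithmically many bits can require $\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ messages. These bounds concern a single event and hold for priors under which the agents' signals are nearly independent.

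## 1 INTRODUCTION

Forecasters who hold different evidence often try to reconcile their estimates by talking. Consider two analysts, Alice and Bob, who each assess the chance that a drug will be approved. They share a prior but have read different reports. Exchanging the reports would end any disagreement, but the reports may be long, and the analysts want only to settle on one number.

Aaronson [1] showed that the length of the reports is irrelevant. After $O(1/(\delta\varepsilon^2))$ bits of conversation, the two forecasts are within $\varepsilon$ of each other with probability $1-\delta$. He asked whether this can be improved. His best lower bound for arbitrary protocols was $\Omega(\log(1/\varepsilon))$, which is just the cost of writing down a forecast. That bound leaves open the possibility that a few well-designed messages, each about as long as a forecast, always produce agreement.

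Ruling this out is harder than it may appear, for two reasons:

1. The agents need not learn anything in particular. They may agree on any value, however little of their evidence it reflects.
2. The agents may fail with constant probability. An agent with an unfavorable signal can imitate other signals, and so shift the other agent's forecast by much more than $\varepsilon$.

A lower bound therefore needs a source of disagreement that survives any short message. The following informal example describes ours.

**Example 1.** *Alice holds a long ranked list of signals that Bob might have, and each entry carries a random value. Usually the list has nothing to do with Bob's signal. With small probability, however, his signal is copied from the list, entry $i$ being chosen with probability proportional to $1/i$, and the value of that entry is the chance of approval. Alice's forecast is then noticeably affected by the first few entries.*

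*Suppose Bob sends a message that rules out all but a $1/m$ fraction of his possible signals. The surviving entries have ranks near $m, 2m, 3m, \ldots$, and each now counts $m$ times as much. Alice's forecast is again affected by a few entries, just as strongly as before, but which entries these are depends on Bob's message. If $m$ is large, she cannot have described all the candidates in advance. She has to speak again.*

When Alice speaks again she rules out many of her own possible signals. If Bob holds a ranked list of those, he must speak again too. We nest such lists to any desired depth.

This paper uses the construction to obtain three results:

- In Section 5.1, we show that on a prior with $r+1$ nested lists, $r+1$ messages of $O(\log(1/\varepsilon))$ bits each produce agreement.
- In Sections 5.2 and 5.3, we show that on the same prior, $r$ messages with $n$ bits in total produce agreement to within $n^{-12r-13}$ with probability at most $5(r+1)/n$. The messages may have any content and may be randomized.
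- In Section 5.4, we derive the resulting tradeoffs. Any fixed number of messages requires polynomially many bits in $1/\varepsilon$, and polylogarithmically many bits require almost logarithmically many messages.

These results decide between logarithmic and at least polynomial cost for every fixed number of messages. They do not decide Aaronson's question when the number of messages is unrestricted, a case we return to in the conclusion.

## 2 RELATED WORK

The study of agreement begins with Aumann [2], who proved that posteriors derived from a common prior are equal whenever they are common knowledge. Geanakoplos and Polemarchakis [10] showed that on a finite state space, agents reach this point by announcing their posteriors in turn.

The closest work to ours is Aaronson [1], whose model and notion of approximate agreement we use. Besides the bounds above, he gave examples on which announcing posteriors takes nearly $1/\varepsilon^2$ bits, and showed that a different protocol can do better. Later work asks when agreement implies accuracy [9, 11] and replaces Bayesian rationality with tractable calibration conditions [6, 7]. Bedaywi et al. [5] show that agents who announce their preferred actions can need many rounds to reach lasting agreement. Shi et al. [15] analyze a chain of parities, with geometrically decreasing weights as one instance, in which announcing posteriors reveals one term per round. These slow examples concern particular ways of communicating, whereas our bound applies to all of them. We know of no published lower bound beyond $\Omega(\log(1/\varepsilon))$ that applies to all protocols with a given number $r\ge2$ of messages.

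Exponential gaps between $r$ and $r+1$ messages are classical for computing functions [8, 13, 14], and are usually proved by pointer chasing and round elimination [12, 13]. Bafna et al. [3] proved tradeoffs of this kind for generating common randomness. We borrow from this literature the plan of advancing one level per message, and the observation that a short message cannot describe many entries of a table. We also use the standard product form of transcript probabilities [4]. In pointer chasing the required output forces the agents along a path. Agreement has no required output, and the ranked lists supply the missing force.

## 3 THE MODEL

In this section, we describe the agents' information and the ways they may communicate. The model is that of Aaronson [1], extended to allow randomization.

### 3.1 Modeling Agents' Information

Alice and Bob observe signals $x$ and $y$ from finite sets. The pair $(x,y)$ is drawn from a common prior $P$, and the agents want to forecast a quantity $f(x,y)\in[0,1]$. This is the same as forecasting a single event that occurs with probability $f(x,y)$ given both signals.

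### 3.2 Protocols

A *protocol* is a binary tree in which each internal node belongs to one agent. At her own nodes an agent sends a bit, drawn from a distribution that depends on her signal and the node. The leaf $t$ at which the conversation stops is its *transcript*. A *message* is a maximal run of bits sent by one agent. We also allow public randomness, meaning that the tree is drawn at random, independently of the signals, and shown to both agents.

For a node $\sigma$, let $a_\sigma(x)$ be the product of the probabilities of Alice's bits on the path to $\sigma$, and define $b_\sigma(y)$ likewise for Bob. The conversation reaches $\sigma$ with probability $a_\sigma(x)b_\sigma(y)$. In a finite tree,

$$\sum_{t\text{ below }\sigma}a_t(x)b_t(y)=a_\sigma(x)b_\sigma(y). \tag{1}$$

The product form has two consequences when the signals are independent. They remain independent conditional on reaching $\sigma$. Also, bits sent by one agent do not change the conditional distribution of the other agent's signal.

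### 3.3 Agreement

The agents' final forecasts are

$$A(x,t)=\mathrm E_P[f\mid x,t],\qquad B(y,t)=\mathrm E_P[f\mid y,t].$$

An agent's own random choices tell her nothing further once her signal and the transcript are known.

**Definition 1** (Agreement). *A protocol achieves $(\varepsilon,\delta)$-agreement if $|A-B|\le\varepsilon$ with probability at least $1-\delta$, over the prior and the protocol's randomness.*

## 4 RANKED-LIST PRIORS

We now define one prior for each pair of integers $r\ge1$ and $n\ge40$. Set

$$M=3n^2 4^n,\qquad H=\sum_{i=1}^M\frac1i,\qquad \pi_i=\frac1{iH},\qquad Q=16n^5 .$$

The $\pi_i$ sum to one, and $H\le1+\ln M\le2n$. Let $w_k=n^{11-12k}$ for $k\ge1$, and let $w_0=1-\sum_{k=1}^{r+1}w_k$. Then $w_0\ge1-2/n$.

There are $r+1$ *levels*. Alice owns the odd levels and Bob owns the even ones. Each level $k$ has a *list* $T_k$ and a *profile* $U_k$, and $\mathcal U_k$ denotes the set of possible profiles. Let $\mathcal U_{-1}$ and $\mathcal U_0$ be single points. For $k=1,\ldots,r+1$, define

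$$T_k=\big((z_{k,i},s_{k,i})\big)_{i=1}^M,\qquad U_k=(U_{k-2},T_k).$$

Each *address* $z_{k,i}$ ranges over $\mathcal U_{k-1}$, and each *value* $s_{k,i}$ ranges over $\{0,1/Q,\ldots,(Q-1)/Q\}$. An agent's signal consists of all the lists at her levels. Thus $U_k$ is everything the owner of level $k$ knows up to that level, and the addresses in $T_k$ are candidates for the other agent's profile $U_{k-1}$.

Let $P_0$ be the distribution under which all addresses and values are independent and uniform, and write $\mathrm E_0$ for its expectation. Define

$$g_k=|\mathcal U_{k-1}|\sum_{i=1}^M\pi_i\mathbf 1\{z_{k,i}=U_{k-1}\},\qquad h_k=|\mathcal U_{k-1}|\sum_{i=1}^M\pi_i s_{k,i}\mathbf 1\{z_{k,i}=U_{k-1}\}.$$

We have $0\le h_k\le g_k$ and $\mathrm E_0[g_k]=1$.

**Definition 2** (Ranked-List Prior). *Let $g=w_0+\sum_{k=1}^{r+1}w_kg_k$. The ranked-list prior with parameters $(r,n)$ and its forecast quantity are*

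$$P(x,y)=g(x,y)P_0(x,y),\qquad f=\frac1g\sum_{k=1}^{r+1}w_kh_k .$$

In words, with probability $w_k\pi_i$ the profile $U_{k-1}$ is copied from entry $i$ of list $k$, and the event has probability $s_{k,i}$. With the remaining probability $w_0$, the signals are independent and the event does not occur.

### 4.1 Forecasts

The prior $P$ is a mixture that gives weight $w_0$ to $P_0$. So for any protocol, and any event $\mathcal E$ concerning the signals and the transcript,

$$P(\mathcal E)\le P_0(\mathcal E)+2/n. \tag{2}$$

This lets us measure probabilities under $P_0$, where the signals are independent. The forecasts $A$ and $B$ are always those computed from $P$. Since $P$ and $P_0$ have the same support, they are defined on every run that is possible under $P_0$.

For a node $\sigma$ reached with positive probability, and $v\in\mathcal U_{k-1}$, let

$$\rho^k_\sigma(v)=|\mathcal U_{k-1}|\;P_0(U_{k-1}=v\mid\sigma).$$

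This is the factor by which the conversation so far has raised the probability of $v$.

**Lemma 1** (Forecasts). *For an agent with signal $\xi$, let $N_k=\mathrm E_0[h_k\mid\xi,t]$ and $D_k=\mathrm E_0[g_k\mid\xi,t]$. Her forecast is*

$$\frac{\sum_{k=1}^{r+1}w_kN_k}{w_0+\sum_{k=1}^{r+1}w_kD_k}, \tag{3}$$

*where $0\le N_k\le D_k$ and $\mathrm E_0[D_k]=1$. If she owns level $k$, then*

$$N_k=\sum_i\pi_i\,\rho^k_t(z_{k,i})\,s_{k,i},\qquad D_k=\sum_i\pi_i\,\rho^k_t(z_{k,i}), \tag{4}$$

*and her quantities $N_j$ and $D_j$ for $j<k$ depend only on $t$ and $U_{k-2}$.*

*Proof.* By Bayes' rule her forecast is $\mathrm E_0[gf\mid\xi,t]/\mathrm E_0[g\mid\xi,t]$, which is (3). The inequalities and the mean are inherited from $g_k$ and $h_k$.

Under $P_0$ the signals are independent given $t$. Hence $N_j$ and $D_j$ are obtained by averaging over the other agent's signal given $t$ alone. For $j=k$ this gives (4). For $j<k$, the functions $g_j$ and $h_j$ depend only on $U_j$ and $U_{j-1}$, and whichever of these two profiles is hers is determined by $U_{k-2}$. $\square$

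## 5 THE VALUE OF ONE MORE MESSAGE

In this section we show that ranked-list priors separate $r$ messages from $r+1$.

**Theorem 1** (Lower Bound). *Let $r\ge1$ and $n\ge40$, and consider the ranked-list prior with parameters $(r,n)$. For every protocol, the probability that it stops after at most $r$ messages and at most $n$ bits with*

$$|A-B|\le n^{-12r-13}$$

*is at most $5(r+1)/n$.*

**Theorem 2** (Upper Bound). *On the same prior, for every $\varepsilon\in(0,1)$, a deterministic protocol with $r+1$ messages of $O(\log(n/\varepsilon))$ bits each achieves $(\varepsilon,(r+3)/n)$-agreement.*

We prove the upper bound first, since it shows the order in which information has to flow.

### 5.1 Agreeing with $r+1$ Messages

*Proof of Theorem 2.* For $k=1,\ldots,r+1$, the owner of level $k$ evaluates the two sums in (4), using the current node in place of $t$. If the second sum exceeds $n$, she announces an overflow. Otherwise both sums lie in $[0,n]$, and for each she names the interval containing it in a fixed partition into intervals of length at most $\varepsilon/4$.

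Message $k$ depends only on $T_k$ and the earlier messages. So under $P_0$, given the transcript, the lists are independent and each is uniform on the set of lists that would have produced its message. In particular, the distribution of $U_{k-1}$ does not change after message $k-1$, and it is uniform on some set $\mathcal C\subseteq\mathcal U_{k-1}$. The sums evaluated for message $k$ are therefore the owner's final $N_k$ and $D_k$. By Markov's inequality and (2), an overflow occurs with probability at most $(r+1)/n+2/n$. Suppose none occurs.

Now consider the agent who does not own level $k$, and let $v\in\mathcal C$ be his profile $U_{k-1}$. His value of $N_k$ is

$$|\mathcal U_{k-1}|\sum_i\pi_i\,\mathrm E_0\big[s_{k,i}\mathbf 1\{z_{k,i}=v\}\mid t\big].$$

Applying a permutation of $\mathcal C$ to the addresses of $T_k$ leaves message $k$ unchanged, so this expression is the same for all $v\in\mathcal C$. It thus equals its average over $v$, which is $\mathrm E_0[h_k\mid t]$. This is also the average of the owner's $N_k$ given $t$, so it lies in the interval she announced. The same argument applies to $D_k$.

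It follows that the two agents' numerators in (3) differ by at most $\varepsilon/4$, and so do their denominators. Both denominators are at least $1/2$ and both ratios lie in $[0,1]$, so $|A-B|\le2(\varepsilon/4+\varepsilon/4)=\varepsilon$. $\square$

### 5.2 Balanced and Fresh Levels

We turn to Theorem 1. By averaging, it suffices to prove it for each outcome of the public randomness, so we fix a tree.

Number the messages consecutively, starting from $0$ if Bob speaks first and from $1$ if Alice does. Message $k$ is then sent by the owner of level $k$, and a conversation of at most $r$ messages uses only numbers up to $r$. Cut the tree at depth $n$ and wherever message $r+1$ would begin. Every leaf counted in Theorem 1 survives with the same probability and the same forecasts. The new tree has at most $2^n$ leaves, and we bound its probability of agreement.

Let $\tau_k$ be the node at which message $k$ begins, or the final leaf if the conversation ends earlier. Each $\tau_k$ is determined by $t$ and takes at most $2^n$ values. Moreover $\tau_{r+1}=t$.

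We use two properties that a level may have on a given run. The first is what agreement demands of it. Using the quantities $N_j,D_j$ of the owner of level $k$, define for $c\in[0,1]$

$$L_k(U_k,t,c)=-cw_0+\sum_{j=1}^kw_j(N_j-cD_j).$$

By Lemma 1 this depends on her signal only through $U_k$. If $t$, $c$, $U_{k-2}$ and the addresses of $T_k$ are fixed, then

$$L_k=\text{constant}+w_k\sum_i\pi_i\,\rho_t^k(z_{k,i})\,s_{k,i}. \tag{5}$$

**Definition 3** (Balance). *Level $k$ is balanced if $|L_k(U_k,t,c)|\le3n^{-11}w_k$, where $c$ is the final forecast of the agent who does not own level $k$.*

The second property says that the owner revealed a good deal about $U_k$ in message $k$ or later. Set $R=4n^4$, so that $Q=4nR$.

**Definition 4** (Freshness). *Level $k$ is fresh if the realized profile $u$ satisfies*

$$P_0(U_k=u\mid t)\ge R\cdot P_0(U_k=u\mid\tau_k).$$

Level $r+1$ is never fresh, because $\tau_{r+1}=t$. We will show that agreement nevertheless forces the levels to be fresh, one after another, except with small probability.

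**Lemma 2.** *Under $P_0$, the probability that $|A-B|\le n^{-12r-13}$ and some level is not balanced is at most $2(r+1)/n$.*

*Proof.* By Markov's inequality, except with probability $2(r+1)/n$, both agents have $D_j\le n$ for every $j$. Suppose this holds and $|A-B|\le n^{-12r-13}=w_{r+2}$. Fix $k$, and let $c$ be the forecast of the agent who does not own level $k$. The owner's denominator in (3) is at most $n$, so

$$\Big|-cw_0+\sum_{j=1}^{r+1}w_j(N_j-cD_j)\Big|\le nw_{r+2}.$$

Also $|N_j-cD_j|\le D_j\le n$ for each $j$. Removing the terms with $j>k$ gives

$$|L_k|\le n\sum_{j=k+1}^{r+2}w_j\le3nw_{k+1}=3n^{-11}w_k.\qquad\square$$

**Lemma 3.** *Under $P_0$, level 1 is balanced and not fresh with probability at most $1/(4n)$.*

*Proof.* Fix $y$ and $t$, which determine $c=B(y,t)$. Since $\mathcal U_0$ is a single point, $\rho^1_t=1$, and the coefficient of $s_{1,1}$ in (5) is $w_1/H$. Changing $s_{1,1}$ moves $L_1$ by at least $w_1/(HQ)$, which exceeds $6n^{-11}w_1$. So whatever the other values are, at most one choice of $s_{1,1}$ makes level 1 balanced. The profiles that do so have total unconditional probability at most $1/Q$.

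Only Bob speaks before $\tau_1$. Hence a profile $u$ that is not fresh has

$$P_0(u\mid y,t)=P_0(u\mid t)<R\cdot P_0(u\mid\tau_1)=R\cdot P_0(u).$$

The probability in question, given $y$ and $t$, is thus at most $R/Q=1/(4n)$. $\square$

### 5.3 Passing Freshness to the Next Level

Fix $k\in\{2,\ldots,r+1\}$. To simplify the wording we assume that Alice owns level $k$. The other case is identical with the agents exchanged. Write $\rho$, $z_i$ and $s_i$ for $\rho^k$, $z_{k,i}$ and $s_{k,i}$, and write $\tau$ for $\tau_{k-1}$. Only Bob speaks between $\tau$ and $\tau_k$, so

$$P_0(U_k=u\mid\tau_k)=P_0(U_k=u\mid\tau). \tag{6}$$

For a transcript $t$, define

$$F_t=\{v\in\mathcal U_{k-1}:\ \rho_t(v)>0\ \text{ and }\ \rho_t(v)\ge R\rho_\tau(v)\}.$$

Level $k-1$ is fresh exactly when $U_{k-1}\in F_t$.

**Definition 5** (Anchor). *An index $i$ is an anchor for $t$ if $z_i\in F_t$ and $3n^2\rho_t(z_i)\ge i$.*

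Anchors are the highly ranked survivors of Example 1. Whether $i$ is an anchor depends on Alice's addresses but not on her values. For an anchor,

$$\pi_i\,\rho_t(z_i)\ge\frac1{3n^2H}\ge\frac1{6n^3}. \tag{7}$$

**Lemma 4.** *Under $P_0$, the probability that level $k-1$ is fresh and $t$ has no anchor is at most $1/n+2^{1-n}$.*

*Proof.* Call $t$ *rich* if $P_0(t)\ge4^{-n}$ and $P_0(U_{k-1}\in F_t\mid t)\ge1/n$. There are at most $2^n$ transcripts. So the probability that level $k-1$ is fresh and $t$ is not rich is at most $2^{-n}+1/n$.

Fix a rich $t$, and draw the addresses from their unconditional distribution. We have $\rho_t(v)=P_0(t\mid U_{k-1}=v)/P_0(t)\le4^n$, so $3n^2\rho_t(v)\le M$ for all $v$. The expected number of anchors for $t$ is therefore

$$\frac1{|\mathcal U_{k-1}|}\sum_{v\in F_t}\big\lfloor3n^2\rho_t(v)\big\rfloor\ \ge\ 3n^2\,P_0(U_{k-1}\in F_t\mid t)-1\ \ge\ 3n-1.$$

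The addresses are independent, so $t$ has no anchor with probability at most $e^{1-3n}\le4^{-n}$. By a union bound, except with probability $2^{-n}$ the addresses provide an anchor for every rich transcript, including the realized one if it is rich. $\square$

Alice must now be prevented from preparing for the anchor ahead of time. The next lemma says that a particular address gains no weight on average as the conversation continues, whatever her profile is.

**Lemma 5.** *If $P_0(U_k=u,\tau)>0$, then for every $v\in\mathcal U_{k-1}$,*

$$\mathrm E_0[\rho_t(v)\mid U_k=u,\tau]=\rho_\tau(v).$$

*Proof.* For a node $\sigma$, put

$$\alpha_\sigma=\mathrm E_0[a_\sigma(x)\mid U_k=u],\qquad\beta_\sigma=\mathrm E_0[b_\sigma(y)],\qquad\gamma_\sigma=\mathrm E_0[b_\sigma(y)\mid U_{k-1}=v].$$

By independence, $\rho_\sigma(v)=\gamma_\sigma/\beta_\sigma$, and $P_0(t\mid u,\tau)=\alpha_t\beta_t/(\alpha_\tau\beta_\tau)$ for $t$ below $\tau$. Averaging (1) over $x$ given $u$ and over $y$ given $v$ yields $\sum_t\alpha_t\gamma_t=\alpha_\tau\gamma_\tau$. Leaves with $\beta_t=0$ have $\gamma_t=0$ and contribute nothing. The expectation is therefore

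$$\sum_t\frac{\alpha_t\gamma_t}{\alpha_\tau\beta_\tau}=\frac{\gamma_\tau}{\beta_\tau}=\rho_\tau(v).\qquad\square$$

The following lemma is the main step. We replay the conversation $n$ times from $\tau$, keeping Alice's profile fixed. If every replay is balanced, the replays pin down $n$ of her values. If none is fresh, they carry too little information to do so.

**Lemma 6.** *Under $P_0$, the probability that $t$ has an anchor and level $k$ is balanced but not fresh is at most $1/n+2^{1-n}$.*

*Proof.* Call the event in the statement a *hit*. It is determined by the profile $u=U_k$ and the pair $(y,t)$. Let $p(u,\tau)$ be the probability of a hit given $u$ and $\tau$, and let $\theta=P_0\big(p(U_k,\tau)\ge1/n\big)$. A hit has probability at most $1/n+\theta$, so it suffices to show that $\theta\le2^{1-n}$.

Draw $(u,\tau)$ from $P_0$. Then draw $n$ pairs $(y_1,t_1),\ldots,(y_n,t_n)$ independently from the distribution of $(y,t)$ given $u$ and $\tau$. When pair $a$ is a hit, let $i_a$ be the least anchor for $t_a$. Let $\mathcal S$ be the event that all $n$ pairs are hits and

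$$\rho_{t_b}(z_{i_a})\le\frac{\rho_{t_a}(z_{i_a})}{2n}\qquad\text{for all }a\ne b. \tag{8}$$

We bound the probability of $\mathcal S$ from both sides.

*A lower bound on $\Pr(\mathcal S)$.* Fix $(u,\tau)$ with $p(u,\tau)\ge1/n$. All pairs are hits with probability at least $n^{-n}$. Conditional on this, the pairs are still independent, and the probability of any outcome of a single pair has grown by a factor of at most $n$.

Fix $a\ne b$, condition also on $t_a$, and let $v=z_{i_a}$. Since $v\in F_{t_a}$, we have $\rho_{t_a}(v)\ge R\rho_\tau(v)$. We also have $\rho_\tau(v)>0$, because $\rho_{t_a}(v)>0$. By Lemma 5, the conditional mean of $\rho_{t_b}(v)$ is at most $n\rho_\tau(v)$. Markov's inequality shows that (8) fails for this $a$ and $b$ with probability at most $2n^2/R$. There are fewer than $n^2$ choices of $(a,b)$, and $2n^4/R=1/2$. Hence

$$\Pr(\mathcal S)\ge\tfrac12\,\theta\,n^{-n}. \tag{9}$$

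*The replays determine $n$ values.* Fix $\tau$ and the $n$ pairs. This fixes each of Bob's forecasts $B(y_b,t_b)$. Fix also $U_{k-2}$ and the addresses of $T_k$, which determine the anchors and whether (8) holds. Suppose that every $t_a$ has an anchor and that (8) holds.

The indices $i_1,\ldots,i_n$ are then distinct, since $i_a=i_b$ would make each of two positive numbers at most $1/(2n)$ times the other. Fix the values $s_i$ at all other indices. We claim that at most one choice of $(s_{i_1},\ldots,s_{i_n})$ makes level $k$ balanced in all $n$ replays.

Suppose two choices do, and let $\Delta\ne0$ be their difference. Put $G_{ba}=\pi_{i_a}\rho_{t_b}(z_{i_a})$. By (5) and the definition of balance,

$$\Big|\sum_aG_{ba}\Delta_a\Big|\le6n^{-11}\qquad\text{for every }b.$$

By (8), $\sum_{b\ne a}G_{ba}\le G_{aa}/2$ for every $a$. Summing the displayed inequality over $b$ gives

$$6n^{-10}\ \ge\ \sum_aG_{aa}|\Delta_a|-\sum_a\sum_{b\ne a}G_{ba}|\Delta_a|\ \ge\ \frac12\sum_aG_{aa}|\Delta_a|.$$

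Some $|\Delta_a|$ is at least $1/Q$, so by (7) the right side is at least $1/(12n^3Q)=1/(192n^8)$. This requires $n^2\le1152$, contradicting $n\ge40$, and the claim follows.

The values are independent and uniform under $P_0$. So for fixed $\tau$ and fixed pairs, the profiles $u$ for which $\mathcal S$ holds have total unconditional probability at most $Q^{-n}$.

*An upper bound on $\Pr(\mathcal S)$.* In a hit, level $k$ is not fresh. Using (6) and the independence of the signals given $t$, a hit satisfies

$$P_0(y,t\mid u,\tau)=P_0(y,t\mid\tau)\,\frac{P_0(u\mid t)}{P_0(u\mid\tau)}\le R\cdot P_0(y,t\mid\tau).$$

Also $P_0(u,\tau)\le P_0(u)$. Therefore

$$\Pr(\mathcal S)\le\sum_\tau\ \sum_{(y_a,t_a)_{a=1}^n}R^n\prod_{a=1}^nP_0(y_a,t_a\mid\tau)\sum_{u:\ \mathcal S\text{ holds}}P_0(u)\ \le\ 2^n\Big(\frac RQ\Big)^n=(2n)^{-n}.$$

Comparing this with (9) gives $\theta\le2^{1-n}$. $\square$

*Proof of Theorem 1.* Suppose that every level is balanced. Level $r+1$ is not fresh. So either level 1 is not fresh, or for some $k\in\{2,\ldots,r+1\}$ level $k-1$ is fresh and level $k$ is not.

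Under $P_0$, Lemma 3 bounds the first case by $1/(4n)$. For each of the $r$ choices of $k$, Lemmas 4 and 6 bound the second case by $2/n+2^{2-n}\le3/n$. Adding the error terms from Lemma 2 and from (2), the probability under $P$ that $|A-B|\le n^{-12r-13}$ is at most

$$\frac1{4n}+\frac{3r}n+\frac{2(r+1)}n+\frac2n\le\frac{5(r+1)}n.\qquad\square$$

### 5.4 Trading Messages for Bits

We now restate the theorems in terms of the desired precision.

**Corollary 1** (Message Hierarchy). *Let $r\ge1$ and suppose $\varepsilon^{-1/(12r+13)}\ge20(r+1)$. There is a prior on which $(\varepsilon,1/2)$-agreement with $r$ messages requires at least $\varepsilon^{-1/(12r+13)}$ bits, but is achievable with $r+1$ messages and $O(r\log(1/\varepsilon))$ bits.*

*Proof.* Take the ranked-list prior with $n=\lfloor\varepsilon^{-1/(12r+13)}\rfloor$. Then $n\ge20(r+1)\ge40$ and $\varepsilon\le n^{-12r-13}$. By Theorem 1, a protocol with $r$ messages and at most $n$ bits succeeds with probability at most $1/4$. Theorem 2 gives the protocol with $r+1$ messages. $\square$

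The number of messages need not be constant. If $r=o(\log(1/\varepsilon)/\log\log(1/\varepsilon))$, the lower bound in Corollary 1 still exceeds every power of $\log(1/\varepsilon)$. Conversely, a polylogarithmic budget forces many messages.

**Corollary 2.** *Fix $C\ge2$. For all small enough $\varepsilon$, there is a prior on which every protocol that achieves $(\varepsilon,1/2)$-agreement with at most $(\log_2(1/\varepsilon))^C$ bits uses*

$$\Omega\!\left(\frac{\log(1/\varepsilon)}{C\log\log(1/\varepsilon)}\right)$$

*messages in the worst case.*

*Proof.* Let $n=\lceil(\log_2(1/\varepsilon))^C\rceil$, and let $r$ be the largest integer with $n^{-12r-13}\ge\varepsilon$. Then $r$ has the stated order, and $5(r+1)/n$ tends to zero with $\varepsilon$. Theorem 1 shows that $r$ messages do not suffice. $\square$

In particular, if each message is a number reported to $O(\log(1/\varepsilon))$ binary digits, then no rule for choosing those numbers, truthful or otherwise, guarantees agreement in $o(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ messages.

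## 6 CONCLUSION

We showed that the cost of Bayesian agreement depends sharply on how often the agents may take turns. For every fixed $r$, there are priors on which $r+1$ messages bring agreement with logarithmically many bits while $r$ messages need polynomially many. The obstacle comes from a small correlation between the signals: our priors are within total variation distance $2/n$ of independence. It persists even if the agents randomize and accept a success probability close to zero.

Our argument loses a factor polynomial in $n$ at each level, because the deeper lists must have too little weight to mask the shallower ones. It therefore says nothing once the number of messages exceeds a constant multiple of $\log(1/\varepsilon)/\log\log(1/\varepsilon)$. We have not determined whether polylogarithmically many bits suffice for every prior when the number of messages is unrestricted.

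Two further questions concern the construction itself. We have not optimized the exponent $1/(12r+13)$ and do not claim that it is tight. Our signals are also long, with up to $2^{O(nr)}$ bits, and it would be useful to know whether the same hierarchy appears for priors with compact descriptions.
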